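\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\into}{\int_\Omega}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Sub- and supersolutions for the 1-Laplacian]{Sub- and supersolutions for the 1-Laplacian without monotonicity or growth conditions, and the sharp concave-convex threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

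\begin{abstract}
We consider the Dirichlet problem for $-\Delta_1u=F(x,u)$ in a bounded Lipschitz domain. We prove that an ordered pair of a subsolution and a supersolution encloses a least and a greatest solution under two conditions: $F(x,\cdot)$ has no downward jumps, and for some superlinear $\Psi$ the function $\Psi(|F(x,u)|)$ is integrable for every $u$ in between whose truncations have bounded variation. Neither monotonicity nor a pointwise bound on $F$ is required. The statement is false for every $\Psi$ which is not superlinear, even if $F$ is smooth in $u$. For the concave-convex problem with a source of arbitrary growth, we deduce that there is a threshold $\lambda^*$ with at least two bounded solutions below it, a bounded solution at it, and no solution above it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with Lipschitz boundary, and consider
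\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_1u=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_1u=\dive(Du/|Du|)$. Our main purpose is to find out how little one needs to know about $F$ in order to conclude that a solution lies between a subsolution $w$ and a supersolution $v\ge w$.

\medskip
The general result available for \eqref{eq:P} is due to Mart\'inez Aparicio, Oliva and Petitta \cite[Theorem 3.2]{MOP}, who adapted the monotone iteration of Sattinger \cite{Sat}. They require $F$ to be a Carath\'eodory function which becomes non-decreasing in $s$ after the addition of an increasing term $l(x,s)$, with $F$ and $l$ in $L^N(\Omega)$ along $w$ and $v$. This forces $F(x,\cdot)$ to have locally bounded variation, and $|F|$ to have a majorant in $L^N(\Omega)$ between $w$ and $v$.

For the prescribed mean curvature equation, Le \cite{Le} and Obersnel and Omari \cite{OO} had developed variational sub-supersolution methods in $BV$, under pointwise growth bounds on the nonlinearity. For the Laplacian there is the $L^1$ theory of Montenegro and Ponce \cite{MP}. There $F(x,u)$ has to be integrable, with a boundary weight, for every \emph{measurable} $u$ between $w$ and $v$, which again amounts to an integrable majorant.

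\medskip
We remove both the monotonicity condition and the majorant. For bounded $w$ and $v$, Theorem \ref{th:main} yields a least and a greatest solution between them provided that $F(x,\cdot)$ has no downward jumps and
\begin{equation}\label{eq:intro}
\Psi(|F(x,u)|)\in L^1(\Omega)\qquad\text{for every }u\in BV(\Omega)\text{ with }w\le u\le v,
\end{equation}
for some non-decreasing $\Psi$ with $\Psi(t)/t\to\infty$. Unbounded $w$ and $v$ are treated as well. The theorem covers every Carath\'eodory function with a majorant in $L^1(\Omega)$, and every Carath\'eodory function which merely maps $BV(\Omega)$ into $L^p(\Omega)$ for some $p>1$. A function of the second kind may have a supremum in $s$ which is nowhere locally integrable (Example \ref{ex:nomaj}).

One would like to go further and assume nothing, or only that $F(x,u)$ is integrable for all $u\in BV(\Omega)$. We show that this is impossible. By Theorems \ref{th:main} and \ref{th:sharp},
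\begin{center}
\emph{condition \eqref{eq:intro} guarantees a solution if and only if $\Psi(t)/t\to\infty$.}
\end{center}

The main new ingredient is that the qualitative assumption \eqref{eq:intro} improves itself to a bound which is linear in the total variation of $u$ (Proposition \ref{prop:auto}). The gluing argument behind this is in the tradition of Krasnosel'ski\u{\i}'s theorem on superposition operators; see \cite{AZ} and \cite{MVS}. We combine it with known ideas: the variational notion of sub- and supersolution of \cite{Le,OO}, minimization on an order interval as in \cite[Theorem I.2.4]{St}, and the lattice approach to extremal solutions, as in \cite{DS}. The condition on the jumps of $F$ is borrowed from ordinary differential equations \cite{BB,HR}.

\medskip
Our second purpose is to solve the concave-convex problem
\begin{equation}\label{eq:model}
\begin{cases}
\displaystyle-\Delta_1u=\frac{\lambda f(x)}{u^\gamma}+g(u)&\text{in }\Omega,\\
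u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for all values of $\lambda>0$. The case $g\equiv0$ is treated in \cite{DGOP}; see \cite{GPS,OP} for recent developments. Two solutions of \eqref{eq:model} were found in \cite{OPS} for small $\lambda$, $f\equiv1$, $\gamma<1$ and a subcritical power $g$, and the critical power is considered in \cite{PCF}. For general data, \cite[Theorems 4.3 and 4.7]{MOP} give one solution for small $\lambda$ and none for large $\lambda$.

Theorem \ref{th:CC} closes the gap between these two ranges and gives the full picture of Ambrosetti, Brezis and Cerami \cite{ABC}, with no restriction on $\gamma$, on the dimension, or on how fast $g$ grows. For $f\equiv1$ we compute the threshold in terms of the Cheeger constant. An analogous formula for Gelfand-type nonlinearities is in \cite{MS}.

\medskip
Section \ref{sec:prel} sets up the notions of solution and their order properties. Section \ref{sec:ss} contains the main theorem, a monotone iteration which needs no auxiliary function $l$, and the proof of optimality. Section \ref{sec:cc} deals with \eqref{eq:model}. The bound for superposition operators is proved in Appendix \ref{app:A}, and Appendix \ref{app:B} gives two examples on majorants.

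\section{Preliminaries}\label{sec:prel}

We write $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$, $a^\pm=(\pm a)\vee0$, $T_k(s)=(-k)\vee(s\wedge k)$ and $G_k(s)=s-T_k(s)$. The fractional part of $a$ is $\{a\}$. Inequalities between functions and inclusions between sets are meant up to null sets.

\subsection{The total variation}
We put
\[
J(u)=\into|Du|+\int_{\partial\Omega}|u|\dH\quad\text{for }u\in BV(\Omega),
\]
and $J=+\infty$ on the rest of $L^1(\Omega)$. This is the total variation in $\R^N$ of the extension of $u$ by zero, and $P(E)=J(\chi_E)$ is the perimeter of $E\subset\Omega$. We work in the classes
\[
X=BV(\Omega)\cap L^\infty(\Omega),\qquad
\T=\{u\colon\Omega\to\R\text{ measurable}:\ T_k(u)\in X\text{ for all }k>0\}.
\]

The following facts are standard \cite{AFP}. The functional $J$ is a norm on $BV(\Omega)$. It is lower semicontinuous in $L^1(\Omega)$, its sublevel sets are compact in $L^1(\Omega)$, and $\|u\|_{L^{N/(N-1)}}\le\mathcal S_1J(u)$. The coarea formula $J(u)=\int_0^\infty\big(P(\{u>t\})+P(\{u<-t\})\big)\,dt$ holds, and
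\begin{equation}\label{eq:submod}
J(u_1\vee u_2)+J(u_1\wedge u_2)\le J(u_1)+J(u_2).
\end{equation}
If $\Lambda$ is non-decreasing and $1$-Lipschitz with $\Lambda(0)=0$, the coarea formula gives
\begin{equation}\label{eq:split}
J(u)=J(\Lambda(u))+J(u-\Lambda(u)).
\end{equation}
Finally, weak$^*$ convergence in $L^\infty(\Omega)$ is uniform on compact subsets of $L^1(\Omega)$, so
\begin{equation}\label{eq:osc}
\rho_j\overset{*}{\rightharpoonup}0\text{ in }L^\infty(\Omega)\quad\Longrightarrow\quad\sup_{J(\varphi)\le1}\Big|\into\rho_j\varphi\Big|\to0.
\end{equation}

\subsection{Differential inequalities and vector fields}
Let $z\in L^\infty(\Omega)^N$ with $|z|\le1$, and suppose that $\dive z$ is a finite measure. For $\varphi\in X$, the pairing $(z,D\varphi)$ and the normal trace $[z,\nu]$ satisfy $|(z,D\varphi)|\le|D\varphi|$, $|[z,\nu]|\le1$ and
\begin{equation}\label{eq:green}
\into\varphi^*\dive z+\into(z,D\varphi)=\int_{\partial\Omega}\varphi[z,\nu]\dH,
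\end{equation}
where $\varphi^*$ is the precise representative. The same is true for all $\varphi\in BV(\Omega)$ if $\dive z\in L^N(\Omega)$; see \cite{An,Ca}.

\begin{defin}\label{def:ineq}
Let $q\in L^1(\Omega)$ and $u\in X$. We write
\begin{align*}
-\Delta_1u\le q\quad&\text{if}\quad J(u-\varphi)\ge J(u)-\into q\varphi\quad\text{for all }0\le\varphi\in X,\\
-\Delta_1u\ge q\quad&\text{if}\quad J(u+\varphi)\ge J(u)+\into q\varphi\quad\text{for all }0\le\varphi\in X,
\end{align*}
and $-\Delta_1u=q$ if both hold. For $u\in\T$, each of these relations means that it holds for every $T_k(u)$, with the same $q$.
\end{defin}

The boundary condition is built into $J$. The two meanings agree on $X$ by Lemma \ref{lem:order} ii) below. The next lemma shows that the solutions are the usual ones of \cite{ABCM}, formulated through truncations when they are unbounded, as in \cite{MST}.

\begin{lemma}\label{lem:equiv}
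For $u\in X$ and $q\in L^1(\Omega)$ the following are equivalent:
\begin{enumerate}[\rm a)]
\item $-\Delta_1u=q$;
\item $\into q\varphi\le J(\varphi)$ for all $\varphi\in X$, and $J(u)\le\into qu$;
\item there is $z\in L^\infty(\Omega)^N$ with $|z|\le1$, $-\dive z=q$ and $(z,Du)=|Du|$ in $\Omega$, and $|u|+u[z,\nu]=0$ on $\partial\Omega$.
\end{enumerate}
The field $z$ can be chosen depending only on $q$. In particular, for $u\in\T$ one field serves for all the truncations.
\end{lemma}

\begin{proof}
If a) holds, then \eqref{eq:submod} gives, for any $\varphi\in X$,
\[
J(u+\varphi)+J(u)\ge J(u+\varphi^+)+J(u-\varphi^-)\ge2J(u)+\into q\varphi .
\]
The triangle inequality and the choice $\varphi=-u$ yield b). Conversely, b) implies $J(u+\varphi)\ge\into q(u+\varphi)\ge J(u)+\into q\varphi$, hence a).

Under b), the functional $\nabla\varphi\mapsto\into q\varphi$, for $\varphi\in C_c^\infty(\Omega)$, extends to $L^1(\Omega)^N$ with norm at most one. This gives $z$ with $|z|\le1$ and $-\dive z=q$. By \eqref{eq:green},
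\[
J(u)\le\into qu=\into(z,Du)-\int_{\partial\Omega}u[z,\nu]\dH,
\]
which forces the two remaining identities in c). Finally, c) implies b) by \eqref{eq:green}.
\end{proof}

\begin{remark}\label{rem:fields}
Sub- and supersolutions defined through vector fields (compare \cite{MOP,SS}) are included in Definition \ref{def:ineq}. Let $u\in X$, and let $z$ be as in \eqref{eq:green} with $(z,Du)=|Du|$, $-\dive z\le q$, and $u^+(1+[z,\nu])=0$ on $\partial\Omega$. For $0\le\varphi\in X$ we have $|u-\varphi|-\varphi[z,\nu]\ge|u|$ on $\partial\Omega$, so that
\[
J(u-\varphi)\ge\into(z,D(u-\varphi))+\int_{\partial\Omega}|u-\varphi|\dH\ge J(u)-\into q\varphi .
\]
Thus $-\Delta_1u\le q$. Supersolutions are symmetric.

In \cite{MOP} one has $u\in BV(\Omega)$, $q_0:=-\dive z\in L^N(\Omega)$, $(z,Du)=|Du|$ and $|u|+u[z,\nu]=0$. Such a function is bounded, so the above applies to it. Indeed, $\into q_0\varphi\le J(\varphi)$ on $BV(\Omega)$, with equality at $u$ and therefore, by \eqref{eq:split}, at $G_k(u)$. Hence $J(G_k(u))\le\mathcal S_1\|q_0\|_{L^N(\{|u|>k\})}J(G_k(u))$, and $G_k(u)=0$ for large $k$.
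\end{remark}

\subsection{Order properties}
Each of the statements i)--iv) below has a mirror version for the reverse inequality, obtained by replacing $(u,q)$ with $(-u,-q)$. We refer to both versions by the same number.

\begin{lemma}\label{lem:order}
All right-hand sides below belong to $L^1(\Omega)$.
\begin{enumerate}[\rm i)]
\item A function $u\in X$ satisfies $-\Delta_1u\le q$ if and only if
\begin{equation}\label{eq:lattice}
J(\psi\vee u)\le J(\psi)+\into q\,(u-\psi)^+\qquad\text{for all }\psi\in X.
\end{equation}
\item If $u\in X$, $-\Delta_1u\le q$, and $\Lambda$ is Lipschitz and non-decreasing with $\Lambda(0)=0$, then $-\Delta_1\Lambda(u)\le q$.
\item Let $u_n\in X$ be bounded in $L^\infty(\Omega)$, with $u_n\to u$ a.e. and $-\Delta_1u_n\le q_n$. If $(q_n)$ is equi-integrable and $\limsup_nq_n\le q$ a.e., then $u\in X$ and $-\Delta_1u\le q$.
\item If $u_1,u_2\in X$ and $-\Delta_1u_i\le q_i$, then
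$-\Delta_1(u_1\vee u_2)\le q_1\chi_{\{u_1\ge u_2\}}+q_2\chi_{\{u_1<u_2\}}$.
\item If $u\in\T$, $-\Delta_1u=q$, $t>0$, and $E=\{u>t\}$ or $E=\{u\ge t\}$, then $P(E)=\int_Eq$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Test the definition with $\varphi=(u-\psi)^+$ and use \eqref{eq:submod}. For the converse, take $\psi=u-\varphi$.

ii) The inequality $-\Delta_1u\le q$ is preserved when $u$ is multiplied by a positive constant, so we may assume that $\Lambda$ is $1$-Lipschitz. For $0\le\varphi\in X$,
\[
J(\Lambda(u)-\varphi)+J(u-\Lambda(u))\ge J(u-\varphi)\ge J(u)-\into q\varphi,
\]
and \eqref{eq:split} gives the claim.

iii) By Vitali's theorem, $(q_n-q)^+\to0$ in $L^1(\Omega)$. Hence \eqref{eq:lattice} passes to the limit by lower semicontinuity. Choosing a constant $\psi\le u$ shows that $J(u)<\infty$.

iv) Let $u=u_1\vee u_2$, $0\le\varphi\in X$, $\eps\in(0,1)$, $\psi=u-\eps\varphi$ and $a_\eps=(u_1-\psi)^+$. Then $(\psi\vee u_1)\vee u_2=u$ and $(u_2-\psi\vee u_1)^+=\eps\varphi-a_\eps$. Convexity and two applications of \eqref{eq:lattice} give
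\[
J(u)-J(u-\varphi)\le\frac{J(u)-J(\psi)}{\eps}\le\into q_1\frac{a_\eps}\eps+\into q_2\Big(\varphi-\frac{a_\eps}\eps\Big).
\]
We have $0\le a_\eps/\eps\le\varphi$ and $a_\eps/\eps\to\varphi\chi_{\{u_1\ge u_2\}}$ as $\eps\to0$, so we conclude by dominated convergence.

v) Approximate $\chi_{(t,\infty)}$ or $\chi_{[t,\infty)}$ pointwise by functions $0\le\Lambda_n\le1$ as in ii), and compose them with $T_{t+1}(u)$. By ii) and iii), $-\Delta_1\chi_E=q$. Now use Lemma \ref{lem:equiv} b).
\end{proof}

\section{The sub-supersolution theorem and its optimality}\label{sec:ss}

Let $F\colon\Omega\times\R\to\R$ be measurable for the product of the Lebesgue and Borel $\sigma$-algebras. We assume that, for a.e. $x\in\Omega$ and every $s\in\R$,
\begin{equation}\label{eq:F1}
\limsup_{t\to s^-}F(x,t)\le F(x,s)\le\liminf_{t\to s^+}F(x,t).
\end{equation}
This holds for every Carath\'eodory function, and it is preserved by adding a term which is non-decreasing in $s$.

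\begin{defin}
A function $u\in\T$ with $F(x,u)\in L^1(\Omega)$ is a \emph{subsolution} of \eqref{eq:P} if $-\Delta_1u\le F(x,u)$, a \emph{supersolution} if $-\Delta_1u\ge F(x,u)$, and a \emph{solution} if it is both. For $w\le v$ we set $[w,v]=\{u\in\T:w\le u\le v\}$.
\end{defin}

If $w$ and $v$ are bounded, then $[w,v]\subset X$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:F1}, and let $w\le v$ be a subsolution and a supersolution of \eqref{eq:P}. Suppose that there is a non-decreasing $\Psi\colon[0,\infty)\to[0,\infty)$ with $\lim_{t\to\infty}\Psi(t)/t=\infty$ such that
\begin{equation}\label{eq:F2}
\Psi(|F(x,u)|)\in L^1(\Omega)\qquad\text{for every }u\in[w,v].
\end{equation}
Then \eqref{eq:P} has solutions $\underline u\le\overline u$ in $[w,v]$ such that every supersolution in $[w,v]$ lies above $\underline u$ and every subsolution in $[w,v]$ lies below $\overline u$.
\end{theorem}

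\begin{remark}\label{rem:maj}
By the de la Vall\'ee Poussin theorem, \eqref{eq:F2} holds for a suitable $\Psi$ whenever
\begin{equation}\label{eq:maj}
|F(x,s)|\le m(x)\quad\text{for }w(x)\le s\le v(x),\qquad\text{with }m\in L^1(\Omega).
\end{equation}
Under the hypotheses of \cite[Theorem 3.2]{MOP}, the monotonicity of $l$ and of $F+l$ gives \eqref{eq:maj} with
\[
m=|F(x,w)|+|F(x,v)|+l(x,v)-l(x,w)\in L^N(\Omega).
\]
In view of Lemma \ref{lem:equiv} and Remark \ref{rem:fields}, that theorem is therefore a special case of Theorem \ref{th:main}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Only the values $F(x,s)$ with $w(x)\le s\le v(x)$ will be used. In Steps 1--4 we assume that $w,v\in X$.

\smallskip
\textbf{Step 1.} Estimates.

Proposition \ref{prop:auto}, applied to $\Psi(|F|)$, gives
\[
\into\Psi(|F(x,u)|)\le C(1+J(u))\qquad\text{for all }u\in[w,v].
\]
For each $\eps>0$ we have $t\le\eps\Psi(t)+C_\eps$ for all $t\geq0$. It follows that
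\begin{equation}\label{eq:equi}
\{F(x,u):u\in[w,v],\ J(u)\le R\}\text{ is bounded in $L^1(\Omega)$ and equi-integrable for each }R,
\end{equation}
and that $\|F(x,u)\|_{L^1}\le\eps C(1+J(u))+C_\eps|\Omega|$ on $[w,v]$. If $u\in[w,v]$ is a subsolution, testing with $u-w$ yields
\[
J(u)\le J(w)+\|v-w\|_{L^\infty}\|F(x,u)\|_{L^1}.
\]
Taking $\eps$ small, we conclude that $J$ is bounded on the set $\mathcal S$ of all subsolutions in $[w,v]$.

\smallskip
\textbf{Step 2.} A constrained minimizer.

By Fubini's theorem and \eqref{eq:equi},
\[
\into\int_{w(x)}^{v(x)}|F(x,t)|\,dt\,dx=\int_0^1\into|F(x,w+\tau(v-w))|\,(v-w)\,dx\,d\tau<\infty .
\]
Hence $\mathcal F(x,s)=\int_{w(x)}^sF(x,t)\,dt$ is continuous in $s\in[w(x),v(x)]$ for a.e. $x$, and it has an integrable majorant, even though $F$ may have none. By the direct method, $J(u)-\into\mathcal F(x,u)$ attains its minimum on $[w,v]$ at some $u$.

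Let $\psi\in[w,v]$ and $u_\tau=u+\tau(\psi-u)$. Minimality and the convexity of $J$ give, for $0<t<1$,
\[
J(\psi)-J(u)\ge\frac1t\int_0^t\into F(x,u_\tau)(\psi-u)\,dx\,d\tau .
\]
By \eqref{eq:F1}, the negative part of $(F(x,u_\tau)-F(x,u))(\psi-u)$ tends to zero a.e. as $\tau\to0^+$. By \eqref{eq:equi}, it does so in $L^1(\Omega)$. Therefore
\begin{equation}\label{eq:VI}
J(\psi)-J(u)\ge\into F(x,u)(\psi-u)\qquad\text{for all }\psi\in[w,v].
\end{equation}

\smallskip
\textbf{Step 3.} The minimizer is a solution.

Let $\varphi\in X$ and $\eps\in(0,1)$. Set $a_\eps=(w-u-\eps\varphi)^+$, $b_\eps=(u+\eps\varphi-v)^+$ and
\[
\psi=((u+\eps\varphi)\vee w)\wedge v=u+\eps\varphi+a_\eps-b_\eps\in[w,v].
\]
Lemma \ref{lem:order} i), applied to $w$ and then to $v$, gives
\[
J(\psi)\le J(u+\eps\varphi)+\into F(x,w)a_\eps-\into F(x,v)b_\eps .
\]
Combining this with \eqref{eq:VI} and convexity, we obtain
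\[
J(u+\varphi)-J(u)\ge\into F(x,u)\varphi+\into\big(F(x,u)-F(x,w)\big)\frac{a_\eps}{\eps}-\into\big(F(x,u)-F(x,v)\big)\frac{b_\eps}{\eps}.
\]
Both $a_\eps/\eps$ and $b_\eps/\eps$ lie between $0$ and $|\varphi|$. As $\eps\to0$, the first tends to zero on $\{u>w\}$ and the second on $\{u<v\}$. Outside these sets the respective integrands vanish. So the last two integrals tend to zero, and $u$ is a solution.

\smallskip
\textbf{Step 4.} Extremal solutions.

By Lemma \ref{lem:order} iv), the maximum of two elements of $\mathcal S$ belongs to $\mathcal S$. Hence there is a non-decreasing sequence $u_n\in\mathcal S$ with $\into u_n\to\sup_{u\in\mathcal S}\into u$. Let $\overline u$ be its limit. By Step 1, $\overline u\in[w,v]$ and the functions $F(x,u_n)$ are equi-integrable. By \eqref{eq:F1}, $\limsup_nF(x,u_n)\le F(x,\overline u)$. Thus $\overline u\in\mathcal S$ by Lemma \ref{lem:order} iii).

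If $u\in\mathcal S$, then $\into u\vee\overline u\le\into\overline u$, so $u\le\overline u$. Steps 2 and 3 provide a solution in $[\overline u,v]$. It belongs to $\mathcal S$, so it equals $\overline u$. The same argument for $-F(x,-s)$, which also satisfies \eqref{eq:F1}, gives $\underline u$.

\smallskip
\textbf{Step 5.} Unbounded sub- and supersolutions.

For a measurable $u\colon\Omega\to\R$ put $\hat u=\arctan u$. We claim that
\[
u\in\T\text{ and }-\Delta_1u\le q\qquad\Longleftrightarrow\qquad\hat u\in X\text{ and }-\Delta_1\hat u\le q,
\]
and likewise for the reverse inequality. From left to right, apply Lemma \ref{lem:order} ii) and iii) to the sequence $\arctan T_k(u)$. From right to left, apply ii) to $T_k(u)=\tan(T_{\arctan k}(\hat u))$. This last identity also shows that $\tan U\in[w,v]$ for every $U\in[\hat w,\hat v]$.

So the bounded case applies to $F(x,\tan s)$ on $[\hat w,\hat v]$, and the claim transfers its conclusions to $[w,v]$.
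\end{proof}

\subsection{A monotone iteration without an auxiliary function}
Under \eqref{eq:maj}, the constructive side of Sattinger's method survives too. One replaces the fixed function $l$ with a running minimum of $F$.

\begin{proposition}\label{prop:iter}
Let $F$ be a Carath\'eodory function, let $w\le v$ be a subsolution and a supersolution in $X$, and assume \eqref{eq:maj}. Set $u_0=w$. Then for every $n\ge0$ there is a unique $u_{n+1}\in[u_n,v]$ such that
\[
-\Delta_1u_{n+1}=\min_{u_n(x)\le t\le u_{n+1}(x)}F(x,t)-(u_{n+1}-u_n),
\]
and $u_n$ increases a.e. to $\underline u$.
\end{proposition}

\begin{proof}
Suppose that $u_n\in[w,\underline u]$ is a subsolution of \eqref{eq:P}. For $s\ge u_n(x)$ set
\[
H_n(x,s)=\min_{u_n(x)\le t\le s}F(x,t)-(s-u_n(x)).
\]
This function is Carath\'eodory and strictly decreasing in $s$, and $|H_n|\le m+v-w$ for $s\le v(x)$. Moreover $H_n\le F$, with equality at $s=u_n(x)$. So $u_n$ and $\underline u$ are a subsolution and a supersolution for $H_n$, and Theorem \ref{th:main} gives a solution $u_{n+1}\in[u_n,\underline u]$. It is again a subsolution of \eqref{eq:P}.

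If $U,U'\in[u_n,v]$ are two solutions for $H_n$, then $\into(H_n(x,U)-H_n(x,U'))(U-U')\ge0$ by Lemma \ref{lem:equiv} b), whence $U=U'$.

Let $u=\lim_nu_n\le\underline u$. By continuity, $H_n(x,u_{n+1})\to F(x,u)$ a.e. Lemma \ref{lem:order} iii) shows that $u$ is a solution, so $u=\underline u$.
\end{proof}

\subsection{Superlinearity is necessary}
The next construction uses fine oscillations in $x$ to make a nonlinearity which is smooth in $s$ act on $BV$ functions as if it had a downward jump.

\begin{theorem}\label{th:sharp}
Let $\Psi\colon[0,\infty)\to[0,\infty)$ be non-decreasing with $\liminf_{t\to\infty}\Psi(t)/t<\infty$, and let $B\subset\subset\Omega$ be a ball. There is a Carath\'eodory function $F\ge0$, of class $C^\infty$ in $s$, such that:
\begin{enumerate}[\rm i)]
\item $F(x,u)$ and $\Psi(F(x,u))$ belong to $L^1(\Omega)$ for every $u\in\T$;
\item $w=0$ is a subsolution and $v=\chi_B$ is a supersolution, also in the sense of \cite{MOP};
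\item problem \eqref{eq:P} has no solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Construction of $F$.

For $n\ge1$ take a smooth non-increasing $\zeta_n$ equal to $1$ on $(-\infty,1-2^{1-n}]$ and to $0$ on $[1-2^{-n},\infty)$. With $\zeta_0=\eta_0=0$, put
\[
\eta_n=\zeta_n-\zeta_{n-1},\qquad\tilde\eta_n=\eta_{n-1}+\eta_n+\eta_{n+1}.
\]
These functions take values in $[0,1]$, we have $\sum_n\eta_n=\chi_{(-\infty,1)}$, and $\tilde\eta_n=1$ on $\{\eta_n>0\}$. Let $L_n\ge1$ be a Lipschitz constant for both $\eta_n$ and $\tilde\eta_n$.

Fix $M$ with $M|B|>3P(\Omega)$. Choose $a_n\ge2^nM$ with $\Psi(a_n)\le Ca_n$, where $C$ does not depend on $n$. The sets $S_{n,j}=\{x\in B:\{jx_1\}<M/a_n\}$ satisfy $a_n\chi_{S_{n,j}}\overset{*}{\rightharpoonup}M\chi_B$ as $j\to\infty$. By \eqref{eq:osc}, one of them, which we call $S_n$, satisfies $|S_n|\le2^{1-n}|B|$ and
\begin{equation}\label{eq:Sn}
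\Big|\into(a_n\chi_{S_n}-M\chi_B)\varphi\Big|\le\frac{2^{-n}}{L_n}J(\varphi)\qquad\text{for all }\varphi\in BV(\Omega).
\end{equation}
After removing a null set from the $S_n$, each point belongs to only finitely many of them. Therefore
\[
F(x,s)=\sum_{n\ge1}a_n\chi_{S_n}(x)\,\eta_n(s)
\]
is smooth in $s$. It vanishes for $s\ge1$ and for $x\notin B$.

\smallskip
\textbf{Step 2.} Proof of i) and ii).

For $u\in\T$ we have $\eta_n(u)=\eta_n(T_1(u))$, so $J(\eta_n(u))\le L_n\big(J(T_1(u))+P(\Omega)\big)$. Summing \eqref{eq:Sn} with $\varphi=\eta_n(u)$ gives
\begin{equation}\label{eq:hom}
\Big|\into F(x,u)-M\,|B\cap\{u<1\}|\Big|\le J(T_1(u))+P(\Omega).
\end{equation}
For $s<1$, $F(x,s)$ is a convex combination of those numbers $a_n\chi_{S_n}(x)$ for which $\eta_n(s)>0$. Consequently
\[
\Psi(F(x,s))\le\Psi(0)+C\sum_na_n\chi_{S_n}(x)\tilde\eta_n(s).
\]
Since $\sum_n\tilde\eta_n\le3$, the same summation with $\varphi=\tilde\eta_n(u)$ shows that $\Psi(F(x,u))\in L^1(\Omega)$. This proves i).

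The function $F(x,0)$ is bounded and non-negative, so $0$ is a subsolution, with $z=0$. Suppose that $B=B_R(0)$. The field equal to $-x/R$ in $B$ and to $-R^{N-1}x/|x|^N$ outside $B$ shows that $-\Delta_1\chi_B=\frac NR\chi_B\ge0=F(x,\chi_B)$. This proves ii).

\smallskip
\textbf{Step 3.} Non-existence.

Let $u$ be a solution. Lemma \ref{lem:equiv} b), with $\varphi=1$, gives
\[
J(T_1(u))\le\into F(x,u)\le P(\Omega).
\]
By Lemma \ref{lem:order} v), $P(\{u\ge1\})=\int_{\{u\ge1\}}F(x,u)=0$, so $u<1$ a.e. Now \eqref{eq:hom} yields $M|B|\le3P(\Omega)$, contrary to the choice of $M$.
\end{proof}

\begin{remark}
Neither inequality in \eqref{eq:F1} can be dropped from Theorem \ref{th:main}. The bounded function $F(x,s)=M\chi_B(x)\chi_{(-\infty,1)}(s)$ violates only the first one, and ii) and iii) hold for it by the same proof. For the second inequality, consider $-F(x,-s)$.
\end{remark}

\section{The concave-convex problem in the whole range of the parameter}\label{sec:cc}

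We now look for non-negative solutions of
\begin{equation}\label{eq:CC}
\begin{cases}
-\Delta_1u=F_\lambda(x,u):=\lambda h(u)f(x)+g(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\lambda>0$. We assume that
\begin{align}
&h\colon(0,\infty)\to(0,\infty)\text{ is continuous and non-increasing},\quad h(0):=h(0^+)=\infty,\quad h(\infty)=0,\label{eq:h}\\
&g\colon[0,\infty)\to[0,\infty)\text{ is continuous},\quad g(0)=0,\quad g(\infty)=\infty,\label{eq:g}\\
&f>0\text{ a.e.},\qquad C_f:=\sup\Big\{\frac1{P(A)}\int_Af:\ A\subset\Omega,\ 0<P(A)<\infty\Big\}<\infty.\label{eq:f}
\end{align}
By the isoperimetric inequality, $C_f$ is finite for every $f\in L^{N,\infty}(\Omega)$. Its finiteness is necessary for a bounded solution $u$ to exist, because $\lambda h(\|u\|_{L^\infty})\int_Af\le P(A)$ by Lemma \ref{lem:equiv} b).

As before, a solution or a supersolution must satisfy $F_\lambda(x,u)\in L^1(\Omega)$, so it is positive a.e. We denote by $\lambda_1=\min_{|A|>0}P(A)/|A|$ the Cheeger constant of $\Omega$.

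\begin{theorem}\label{th:CC}
Assume \eqref{eq:h}--\eqref{eq:f}. There is $\lambda^*\in(0,\infty)$ such that:
\begin{enumerate}[\rm i)]
\item for $0<\lambda\le\lambda^*$, problem \eqref{eq:CC} has a least solution $u_\lambda$, and $u_\lambda\in BV(\Omega)\cap L^\infty(\Omega)$;
\item for $0<\lambda<\lambda^*$, it has a second solution in $BV(\Omega)\cap L^\infty(\Omega)$;
\item for $\lambda>\lambda^*$, it has no solution, bounded or not;
\item if $f\equiv1$, then $\displaystyle\lambda^*=\max_{s>0}\frac{\lambda_1-g(s)}{h(s)}$.
\end{enumerate}
\end{theorem}

For instance, for $-\Delta_1u=\lambda u^{-\gamma}+u^p$ with any $\gamma,p>0$, the threshold is
\[
\lambda^*=\frac{p}{p+\gamma}\Big(\frac{\gamma}{p+\gamma}\Big)^{\gamma/p}\lambda_1^{1+\gamma/p}.
\]

\subsection{Singular nonlinearities}
We first extend Theorem \ref{th:main} to non-negative right-hand sides which may blow up at $s=0$.

\begin{proposition}\label{prop:sing}
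Let $F\colon\Omega\times[0,\infty)\to[0,\infty]$ be measurable in $x$ and continuous in $s$, with $\sup_{\delta\le s\le1/\delta}F(\cdot,s)\in L^1(\Omega)$ for every $\delta\in(0,1)$. Let $0\le w\le v$ belong to $X$. Suppose that $v$ is a supersolution and that $-\Delta_1w\le q_0\le F(x,w)$ for some $0\le q_0\in L^1(\Omega)$. Then there is a solution $u\in[w,v]$ which lies below every supersolution $v'\ge w$.
\end{proposition}

\begin{proof}
The functions $w$ and $v$ are a subsolution and a supersolution for $F_n=F\wedge(q_0+n)$. Let $u_n$ be the least solution for $F_n$ in $[w,v]$. Since $u_{n+1}$ is a supersolution for $F_n$, the sequence $u_n$ increases to some $u$.

Let $v'\ge w$ be a supersolution for $F$. Then so is $v\wedge v'$, by Lemma \ref{lem:order} iv) applied to $v$ and $T_k(v')$ with $k>\|v\|_{L^\infty}$. Hence $u_n\le v\wedge v'$ for all $n$, and $u\le v'$.

We have $F_n(x,u_n)\to F(x,u)$ a.e. By Fatou's lemma, $\into F(x,u)\varphi^+\le J(\varphi^+)\le J(\varphi)$ for every $\varphi\in X$. In particular $F(x,u)\in L^1(\Omega)$ and $\into F(x,u)\varphi\le J(\varphi)$. By Lemma \ref{lem:order} ii) and dominated convergence, for every $\delta>0$,
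\[
J(G_\delta(u))\le\liminf_nJ(G_\delta(u_n))=\lim_n\into F_n(x,u_n)G_\delta(u_n)\le\into F(x,u)u .
\]
Letting $\delta\to0$ we get $J(u)\le\into F(x,u)u$. So $u$ is a solution by Lemma \ref{lem:equiv}.
\end{proof}

Constants provide supersolutions. Let $t>0$ and $0\le q\in L^1(\Omega)$. Since $J(t+\varphi)=J(t)+J(\varphi)$ for $\varphi\ge0$, the coarea formula gives
\begin{equation}\label{eq:const}
\int_Aq\le P(A)\ \ \forall A\subset\Omega\iff\into q\varphi\le J(\varphi)\ \ \forall\varphi\in X\iff-\Delta_1t\ge q .
\end{equation}
In particular, $t$ is a supersolution of \eqref{eq:CC} if
\begin{equation}\label{eq:small}
\lambda C_fh(t)+\frac{g(t)}{\lambda_1}\le1 .
\end{equation}

\begin{remark}
Existence for small $\lambda$ follows from \eqref{eq:small} and Proposition \ref{prop:sing} with $w=q_0=0$. This argument works for any continuous $h\colon[0,\infty)\to[0,\infty]$ which is finite away from $0$, and for any Carath\'eodory $g$ with $0\le g(x,s)\le\kappa(s)$, where $\kappa$ is continuous and $\kappa(0)=0$. Thus \cite[Theorem 4.3]{MOP} holds without its auxiliary monotonicity hypotheses and without the bound $h(s)\le s^{-\gamma}$. Our proof of the global statements in Theorem \ref{th:CC} does use that $h$ is monotone and that $g$ is independent of $x$.
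\end{remark}

\subsection{The threshold and the least solutions}

\begin{proof}[Proof of Theorem \ref{th:CC} i), iii) and iv)]
\textbf{Step 1.} Definition of $\lambda^*$.

Let $\lambda^*$ be the supremum of those $\lambda$ for which a solution exists. Then iii) holds by definition, and $\lambda^*>0$ by \eqref{eq:small} and Proposition \ref{prop:sing}. If a solution exists, Lemma \ref{lem:equiv} b) gives
\[
\into\inf_{s>0}F_\lambda(x,s)\,dx\le P(\Omega).
\]
By \eqref{eq:h}--\eqref{eq:f}, the integrand increases to $+\infty$ a.e. as $\lambda\to\infty$. Hence $\lambda^*<\infty$.

\smallskip
\textbf{Step 2.} A universal height.

We show that there is $K$ with the following property: if $u\in\T$ is a solution for some $\lambda\le\lambda^*$, then $T_t(u)$ is a supersolution for some $t\le K$.

Fix $s_0$ with $\lambda^*C_fh(s_0)\le\frac12$. On $[s_0,\infty)$ the function $\omega=1-\lambda C_fh$ is non-decreasing, with values in $[\frac12,1]$. Let $t$ minimize $g/\omega$ on $[s_0,\infty)$. Then $g(t)\le2g(s_0)$, so
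\[
t\le K:=\max\{s:g(s)\le2g(s_0)\}.
\]
Define $\theta(s)=0$ for $s\le t$ and $\theta(s)=1-\omega(t)/\omega(s)$ for $s\ge t$. This function is continuous and non-decreasing, with values in $[0,\frac12]$. For $s\ge t$ it satisfies
\begin{equation}\label{eq:theta}
(1-\theta(s))\lambda h(s)+\frac{\theta(s)}{C_f}=\lambda h(t),\qquad(1-\theta(s))g(s)\ge g(t).
\end{equation}

Let $s\ge t$. By \eqref{eq:const}, the constant $s$ satisfies $-\Delta_1s\ge f/C_f$. Apply Lemma \ref{lem:order} iv) to $T_{s+1}(u)$ and $s$, and then ii) with $\Lambda=T_t$. This gives
\[
-\Delta_1T_t(u)\ge F_\lambda(x,u)\chi_{\{u\le s\}}+\frac f{C_f}\chi_{\{u>s\}} .
\]
The same is true for $s=\infty$. The inequalities in Definition \ref{def:ineq} are affine in $q$, so we may average in $s$. We use the probability measure on $[t,\infty]$ which equals $d\theta$ on $[t,\infty)$ and has its remaining mass at $\infty$. The result is
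\[
-\Delta_1T_t(u)\ge(1-\theta(u))F_\lambda(x,u)+\theta(u)\frac f{C_f}\ge F_\lambda(x,T_t(u)),
\]
where the last inequality follows from \eqref{eq:theta}.

\smallskip
\textbf{Step 3.} Existence up to $\lambda^*$.

A supersolution for one value of $\lambda$ is a supersolution for all smaller values. So Step 2 and Proposition \ref{prop:sing}, with $w=q_0=0$, give a least solution $u_\lambda\le K$ for each $\lambda<\lambda^*$, and $u_\lambda$ is non-decreasing in $\lambda$. For $\lambda^*/2\le\lambda<\lambda^*$,
\[
0\le F_\lambda(x,u_\lambda)\le\lambda^*h(u_{\lambda^*/2})f+\max_{[0,K]}g\in L^1(\Omega).
\]
By Lemma \ref{lem:order} iii), the function $\lim_{\lambda\uparrow\lambda^*}u_\lambda\le K$ belongs to $X$ and is a solution for $\lambda^*$. It is the least one, since any solution for $\lambda^*$ lies above every $u_\lambda$. This proves i).

\smallskip
\textbf{Step 4.} The case $f\equiv1$.

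The quotient in iv) tends to $0$ as $s\to0$, is positive for small $s$ and is negative for large $s$. So it has a maximum $\mu>0$. If $\lambda\le\mu$, then $\lambda h(t)+g(t)\le\lambda_1$ for some $t>0$. By \eqref{eq:const}, $t$ is a supersolution, and a solution exists. If $\lambda>\mu$, then $F_\lambda>\lambda_1$ everywhere. For a Cheeger set $A$, a solution would then satisfy $\lambda_1|A|<\int_AF_\lambda(x,u)\le P(A)=\lambda_1|A|$, which is impossible. Hence $\lambda^*=\mu$.
\end{proof}

\subsection{A second solution}
We raise the top of $u_{\lambda^*}$ as far as it remains a supersolution. At that height a subsolution touches it from below.

\begin{proof}[Proof of Theorem \ref{th:CC} ii)]
Fix $\lambda<\lambda^*$. Write $u=u_{\lambda^*}$, $M=\|u\|_{L^\infty}>0$ and $q=F_{\lambda^*}(x,u)$. Recall that $\int_Aq\le P(A)$ for all $A\subset\Omega$. For $t\ge M$, we say that $A\subset\Omega$ is \emph{$t$-active} if
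\[
|A|>0\qquad\text{and}\qquad P(A)\le\int_AF_\lambda(x,t).
\]

\smallskip
\textbf{Step 1.} Compactness of active sets.

Since $\lambda h(t)f\le(\lambda/\lambda^*)q$, every $t$-active set satisfies
\[
(1-\lambda/\lambda^*)P(A)\le g(t)|A|.
\]
Together with $|A|^{(N-1)/N}\le\mathcal S_1P(A)$, this bounds $P(A)$ from above and $|A|$ away from zero, locally uniformly in $t$. So if $t_n\to t$ and $A_n$ is $t_n$-active, a subsequence of $A_n$ converges in $L^1$ to a $t$-active set.

\smallskip
\textbf{Step 2.} Choice of the height.

There is $\tau\in(0,M)$ such that $E=\{u>\tau\}$ contains no $M$-active set. Otherwise, letting $\tau\uparrow M$ in Step 1, we would find an $M$-active set $A\subset\{u=M\}$. Since $f>0$, this would give
\[
P(A)\le\int_AF_\lambda(x,M)<\int_Aq\le P(A).
\]

We have $|E|>0$, and $P(E)=\int_Eq<\infty$ by Lemma \ref{lem:order} v). Since $g(\infty)=\infty$, the set $E$ is $t$-active for large $t$. By Step 1 there is a least $t\ge M$ for which $E$ contains a $t$-active set $A$, and $t>M$. We fix this $t$ and this $A$. Approaching $t$ from below, we get
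\[
\int_DF_\lambda(x,t)\le P(D)\qquad\text{for all }D\subset E.
\]
Set $\tilde q=F_\lambda(x,t)\chi_E+q\chi_{\Omega\setminus E}$. For any $D\subset\Omega$, by \eqref{eq:submod},
\begin{equation}\label{eq:tq}
\int_D\tilde q\le P(D\cap E)+\int_{D\cup E}q-\int_Eq\le P(D\cap E)+P(D\cup E)-P(E)\le P(D).
\end{equation}

\smallskip
\textbf{Step 3.} The ordered pair.

Let $V=T_\tau(u)+(t+1-\tau)\chi_E$. Then
\[
J(V)\le J(T_\tau(u))+(t+1-\tau)P(E)=\into qV,
\]
so $-\Delta_1V=q$ by Lemma \ref{lem:equiv}. Also $-\Delta_1t\ge\tilde q$ by \eqref{eq:tq} and \eqref{eq:const}. The function $v=V\wedge t$ equals $t$ on $E=\{V>t\}$ and $u$ elsewhere. By Lemma \ref{lem:order} iv),
\[
-\Delta_1v\ge\tilde q\ge F_\lambda(x,v).
\]

Next let $w=t\chi_A\le v$ and $q_0=\tilde q\chi_A\le F_\lambda(x,w)$. By \eqref{eq:tq} and \eqref{eq:const}, $\into q_0\varphi\le J(\varphi)$ on $X$. Since $A$ is $t$-active, $J(w)\le\into q_0w$. Thus $-\Delta_1w=q_0$.

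Proposition \ref{prop:sing} now gives a solution in $[w,v]\subset X$. It equals $t>M$ on $A$, while $u_\lambda\le u\le M$. So it is different from $u_\lambda$.
\end{proof}

\appendix

\section{A bound for superposition operators on $BV$}\label{app:A}

\begin{proposition}\label{prop:auto}
Let $w\le v$ belong to $X$, and let $\Phi\colon\Omega\times\R\to[0,\infty)$ be product measurable. If $\Phi(x,u)\in L^1(\Omega)$ for every $u\in[w,v]$, then there is $C$ such that
\[
\into\Phi(x,u)\le C\big(1+J(u)\big)\qquad\text{for every }u\in[w,v].
\]
\end{proposition}

\begin{proof}
We extend all functions of $x$, including $\Phi$, by zero outside $\Omega$. Suppose that the claim fails. By the compactness of $\overline\Omega$, there is a point $x_0$ such that
\[
\sup_{u\in[w,v]}\frac1{1+J(u)}\int_{B_r(x_0)}\Phi(x,u)=\infty\qquad\text{for every }r>0.
\]

We construct functions $u_k\in[w,v]$ and pairwise disjoint open annuli $A_k\subset B_{2^{-k}}(x_0)$, centred at $x_0$, such that
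\begin{equation}\label{eq:annuli}
\int_{A_k}\Phi(x,u_k)=1,\qquad|Du_k|(A_k)\le2^{-k}.
\end{equation}
Let $r_1=\frac12$. Given $0<r_k\le2^{-k}$, choose $u_k\in[w,v]$ and an integer $n>2^kJ(u_k)$ with
\[
\int_{B_{r_k}(x_0)}\Phi(x,u_k)\ge n+1.
\]
The function $r\mapsto\int_{B_r(x_0)}\Phi(x,u_k)$ is continuous and vanishes at $0$. So it takes the values $1,\dots,n+1$ at some radii $0<\rho_1<\dots<\rho_{n+1}\le r_k$. Since $|Du_k|(\R^N)=J(u_k)<2^{-k}n$, one of the $n$ open annuli between consecutive radii satisfies \eqref{eq:annuli}. Call it $A_k$, and set $r_{k+1}=\rho_1/2$.

Now define
\[
U=w+\sum_{k\ge1}(u_k-w)\chi_{A_k},
\]
so that $w\le U\le v$. The trace of $u_k-w$ on $\partial A_k$ is bounded by $\|v-w\|_{L^\infty}$. Hence
\[
J(U)\le J(w)+\sum_{k\ge1}\Big(|Du_k|(A_k)+|Dw|(A_k)+\|v-w\|_{L^\infty}\mathcal H^{N-1}(\partial A_k)\Big).
\]
The series converges, because the $A_k$ are disjoint, $\mathcal H^{N-1}(\partial A_k)\le C2^{-k(N-1)}$ and $N\ge2$. Thus $U\in[w,v]$. But $\into\Phi(x,U)\ge\sum_k\int_{A_k}\Phi(x,u_k)=\infty$, which contradicts the hypothesis.
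\end{proof}

\section{Two examples on majorants}\label{app:B}

Let $m\colon\Omega\to[0,\infty)$ be an arbitrary measurable function, and put $D_k=\{k-1\le m<k\}$ for $k\ge1$.

\begin{example}\label{ex:nomaj}
\emph{Hypothesis \eqref{eq:F2} puts no restriction on the size of $\sup_s|F(x,s)|$.}

Let $\delta_k=e^{-2k}$ and $\beta_k(t)=(2-|t|/\delta_k)^+$. As $j\to\infty$,
\[
\into\beta_k(u-\{jx_1\})\to\into\int_0^1\beta_k(u(x)-y)\,dy\,dx\le4\delta_k|\Omega| .
\]
This holds for simple functions $u$ by periodic averaging. Since the functionals on the left are equi-Lipschitz on $L^1(\Omega)$, it holds uniformly on compact subsets of $L^1(\Omega)$. So there is $j_k$ such that the set where $|u-\{j_kx_1\}|<\delta_k$ has measure at most $5\delta_k|\Omega|$ whenever $J(u)\le k$. Define
\[
F(x,s)=m(x)\Big(1-\frac{|s-\{j_kx_1\}|}{\delta_k}\Big)^+\qquad\text{for }x\in D_k.
\]
Since $\sum_ke^k\delta_k<\infty$, we have $e^{F(x,u)}\in L^1(\Omega)$ for every $u\in BV(\Omega)$. Theorem \ref{th:main} applies with $w=-2$ and $v=2$, although $\max_{|s|\le2}F(x,s)=m(x)$.
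\end{example}

\begin{example}
\emph{If $m\notin L^1(\Omega)$, the bound $|F|\le m$ alone does not guarantee a solution.} Hence the admissible majorants in \eqref{eq:maj} are exactly the integrable ones.

By \eqref{eq:osc}, taking $\sigma=\operatorname{sign}\sin(j_kx_1)$ on $D_k$ with $j_k$ large, we obtain
\[
\Big|\int_{D_k}m\sigma\varphi\Big|\le2^{-k-1}J(\varphi)\qquad\text{for all }\varphi\in X.
\]
Let $F(x,s)=m(x)\sigma(x)(1-|s|)^+$. Then $-1$ is a subsolution and $1$ is a supersolution. Suppose that $u$ is a solution, and let $U=T_1(u)$. The function $\Theta(s)=s(1-|s|)^+$ is $1$-Lipschitz and vanishes at $0$, so
\[
J(U)=\into F(x,u)U=\sum_k\int_{D_k}m\sigma\,\Theta(U)\le\tfrac12J(U).
\]
Thus $u=0$. This is impossible, since $F(x,0)=m\sigma\notin L^1(\Omega)$.
\end{example}

\end{document}
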